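\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ddc}{dd^c}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wm}{\widetilde{\mathcal{W}}^-}
\newcommand{\Wp}{\mathcal{W}^+_M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}

\title{\bf Optimal quantitative stability for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal moduli of continuity in the stability theorem of Do and Vu,
for every pair of low or high energy weights. For the linear weight the
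H\"older exponent goes from $2^{-n}$ to $1/(n+1)$. As applications, we prove
sharp H\"older stability for arbitrary non-pluripolar measures, and we show that
the best exponent in B{\l}ocki's gradient inequality is $1/n$.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Monge-Amp\`ere equation, stability,
weighted energy, envelopes.

\noindent\textbf{\textit{Mathematics Subject Classification:}} 32U15, 32Q15, 32W20.

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold, $n:=\dim X$, and let
$\theta$ be a closed smooth real $(1,1)$-form. We write $\theta_u:=\theta+\ddc u$,
and all products of currents are non-pluripolar products \cite{BEGZ}. Fix a
$\theta$-psh function $\phi\le0$ with $\varrho:=\int_X\theta_\phi^n>0$. The class
$\E(X,\theta,\phi)$ consists of the $\theta$-psh functions $u\le\phi$ for which
$$\mu_u:=\varrho^{-1}\theta_u^n$$
is a probability measure. One calls $\phi$ a \emph{model} if every $\theta$-psh
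function $u\le0$ with $u\le\phi+O(1)$ satisfies $u\le\phi$. In that case every
non-pluripolar probability measure equals $\mu_u$ for a unique
$u\in\E(X,\theta,\phi)$ with $\sup_Xu=0$; see \cite{DDL2}.

Do and Vu \cite{DV} made this uniqueness quantitative by means of weights. Let
$\Wm$ be the set of continuous convex non-decreasing functions
$\chi:\R_{\le0}\to\R_{\le0}$ with $\chi(0)=0$ and $\chi\not\equiv0$. For $M\ge1$,
let $\Wp$ be the set of concave increasing $\chi$ with $\chi(0)=0$, $\chi<0$ on
$\R_{<0}$ and $|t\chi'(t)|\le M|\chi(t)|$. It is convenient to work with
$$h(t):=-\chi(-t),\qquad \tilde h(t):=-\tilde\chi(-t)\qquad(t\ge0)$$
for weights $\chi,\tilde\chi$. With $x_+:=\max\{x,0\}$, put
\begin{align*}
E^0_\chi(u)&:=\int_Xh(\phi-u)\,\mu_u,\\
I^0_\chi(u,v)&:=\int_Xh\big((v-u)_+\big)(\mu_u-\mu_v)
+\int_Xh\big((u-v)_+\big)(\mu_v-\mu_u).
\end{align*}
Suppose that $\tilde\chi\le\chi$. After dividing both weights by a constant, we
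have $\tilde\chi(-1)=-1$. As in \cite{DV}, let
$$Q_0(\ep):=\sup_{t\ge1}\frac{h(\ep t)}{\tilde h(t)}\qquad(0<\ep\le1).$$
We also need
$$Q_1(\ep):=\begin{cases}Q_0(\ep)&\text{if }\chi\in\Wm,\\
\ep&\text{otherwise,}\end{cases}\qquad
Q_2(\ep):=\max\Big\{Q_0(\ep),\,h\Big(\ep\log\frac e\ep\Big)\Big\}.$$

The main theorem of Do and Vu \cite[Theorems 1.2, 3.1 and 3.2]{DV} bounds the
left-hand sides of \eqref{main1} and \eqref{main2} below in terms of
$Q^{\circ n}\big(I^0_\chi(u_1,u_2)\big)$, where $Q^{\circ n}$ is the $n$-th
iterate of $Q=(Q_1/Q_1(1))^{1/2}$. For $\chi(t)=\tilde\chi(t)=t$ this is a
H\"older bound with exponent $2^{-n}$. The loss comes from repeated use of the
Cauchy-Schwarz inequality, a method which goes back to B{\l}ocki \cite{Bl} and
is also that of \cite{BBEGZ,BJ,GZ}. We know of no better exponent in the
literature, even for K\"ahler classes. This leads to the following question.

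\begin{problem}\label{problem}
Given $\chi$ and $\tilde\chi$, what are the best moduli of continuity in the
theorem of Do and Vu?
\end{problem}

Our main result answers it, up to multiplicative constants. Define
$$F_j(\delta):=\inf_{0<\ep\le1}\big(\ep^{-n}\delta+Q_j(\ep)\big)
\qquad(\delta\ge0,\ j=1,2).$$

\begin{theorem}\label{th-main}
Let $\chi,\tilde\chi\in\Wm\cup\Wp$ with $\tilde\chi\le\chi$ and
$\tilde\chi(-1)=-1$. Let $B\ge1$, and let
$u_1,u_2,\psi_1,\psi_2\in\E(X,\theta,\phi)$ all satisfy $E^0_{\tilde\chi}\le B$.

$(i)$ There is a constant $C$ depending only on $n$ and $M$ such that
\begin{equation}\label{main1}
\Big|\int_Xh(|u_1-u_2|)\,(\mu_{\psi_1}-\mu_{\psi_2})\Big|
\le CB\,F_1\big(I^0_\chi(u_1,u_2)\big).
\end{equation}

$(ii)$ Assume that $\phi$ is a model, $\theta\le A\omega$ with $A\ge1$, and
$\sup_Xu_1=\sup_Xu_2$. There is a constant $C'$ depending only on
$X,\omega,A,M$ such that
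\begin{equation}\label{main2}
\int_Xh(|u_1-u_2|)\,(\mu_{\psi_1}+\mu_{\psi_2})
\le C'B\,F_2\big(I^0_\chi(u_1,u_2)\big).
\end{equation}

$(iii)$ Both moduli are optimal for every pair $\chi,\tilde\chi$. More precisely,
let $X=\PP^n$, $\theta=\omega_{FS}$, $\phi=0$, $B=3^M$ and $0<\delta\le h(1)$.
There are bounded potentials as in $(i)$, with $u_1\le u_2$ and
$I^0_\chi(u_1,u_2)\le\delta$, for which the left-hand side of \eqref{main1} is at
least $2^{-M-1}h(1)F_1(\delta)$. The same holds for $(ii)$, \eqref{main2} and $F_2$.
\end{theorem}

The functions $F_j$ are concave, continuous and non-decreasing. They vanish at
$0$ under the hypotheses of \cite[Theorem 1.2]{DV}, that is, if $\chi\in\Wp$ or
if $\chi/\tilde\chi\to0$ at $-\infty$. For $\chi(t)=\tilde\chi(t)=-|t|^p$ with
$p>0$, and $q:=\min\{p,1\}$, one has as $\delta\to0$
$$F_1(\delta)\asymp\delta^{\frac q{n+q}},\qquad
F_2(\delta)\asymp\big(\delta\,|\log\delta|^n\big)^{\frac p{n+p}}.$$
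For these weights \cite{DV} gives the exponent $(q/2)^n$ in \eqref{main1}, and any
smaller exponent in \eqref{main2}. By $(iii)$, the logarithm cannot be removed.
Note also that the factor $B^2$ of \cite{DV} has become $B$.

The mechanism is easiest to see for the linear weight. Let $I$ and $J$ be Aubin's
functionals, recalled in Subsection \ref{sub-ibp}. They satisfy $0\le J\le I$, and
$I=I^0_\chi$ for $\chi(t)=t$.

\begin{theorem}\label{th-linear}
Let $u,v,\psi\in\E(X,\theta,\phi)$ have the same singularity type. For $0<\ep\le1$,
$$\int_X(v-u)(\mu_\psi-\mu_v)\le\ep^{-n}J(v,u)+\ep\,J(\psi,v).$$
For each $\ep$, equality occurs on $\PP^n$ with both sides positive.
\end{theorem}

The proof extends the segment from $v$ to $u$ beyond $u$, using the envelopes
$w_s$ of $su-(s-1)v$ for $s\ge1$. A differential inequality shows that $J(v,w_s)$
grows at most like $s^{n+1}$, so no induction on mixed products is needed. To
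reach general weights, we localize the estimate between two levels of $u_1-u_2$
and then integrate over the levels.

Several ingredients come from earlier work. The envelopes $w_s$ were studied by
Darvas, Di Nezza and Lu (see \cite{DDL3}). They are used for uniform stability
in \cite[Theorem 3.2]{DZZ}, where the idea is credited to Lu. The
differentiation of the energy of an envelope is due to Berman and Boucksom
\cite{BB}. Our differential inequality is an analogue for envelopes of Ding's
inequality along segments \cite{Ding}, and was suggested by the proof of
Diskant's inequality in \cite{BFJ}. The exponent $p/(n+p)$ is familiar from the
energy estimates on domains \cite{Pe}. The normalization by the supremum is
handled as in \cite{DV,GZ}.

Section \ref{sec-pre} collects the known facts that we need. Theorems
\ref{th-main} and \ref{th-linear} are proved in Section \ref{sec-stab}.
Section \ref{sec-app} contains two applications of the method: H\"older stability
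for arbitrary non-pluripolar measures, and the sharp form of B{\l}ocki's
inequality.

\section{Preliminaries}\label{sec-pre}

Integrals are taken over $X$. Our measures do not charge pluripolar sets, and
relations between differences of potentials are meant outside such a set.

\subsection{Comparison principle and envelopes}

Let $\E:=\E(X,\theta,\phi)+\R$. By monotonicity of masses \cite{WN,DDL1}, a
$\theta$-psh function $v$ with $u-O(1)\le v\le\phi+O(1)$ for some $u\in\E$ belongs
to $\E$. Non-pluripolar products are multilinear and local in the plurifine
topology \cite{BEGZ}. Hence for $u,v\in\E$ and $t>0$,
$$\mu_v(u<v-t)\le\mu_{\max\{u,v-t\}}(u\le v-t)=\mu_u(u\le v-t).$$
Letting $t\to0$ gives the usual comparison principle
\begin{equation}\label{comp}
\mu_v(u<v)\le\mu_u(u<v)\qquad(u,v\in\E).
\end{equation}
In particular both terms of $I^0_\chi(u,v)$ are nonnegative.

For a function $\xi$ on $X$, let $P(\xi)$ be the upper semicontinuous
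regularization of the supremum of all $\theta$-psh functions below $\xi$. One has
$P(\xi)\le\xi$ outside a pluripolar set.

\begin{theorem}\label{th-env}
$(i)$ {\rm(\cite[Theorem 2.2]{DDL3})} If $\xi$ is quasi-continuous and $P(\xi)$ is
$\theta$-psh, then $\theta^n_{P(\xi)}$ is carried by $\{P(\xi)=\xi\}$.

$(ii)$ {\rm(\cite[Lemma 3.7]{DDL1})} If $u$, $v$ and $w:=P(\min\{u,v\})$ are
$\theta$-psh, then
$\theta_w^n\le\mathbf 1_{\{w=u\}}\theta_u^n+\mathbf 1_{\{w=v\}}\theta_v^n$.
\end{theorem}

The next statement combines \cite[Lemma 3.8 and Theorem 3.7]{DV}. It appears in
this form in the proof of \cite[Theorem 3.2]{DV}.

\begin{lemma}\label{le-test}
Let $\phi$ be a model, $\theta\le A\omega$, $u$ a $\theta$-psh function and
$0<\ep\le1$. Put $W:=\{u>\sup_Xu-\ep\}$. Then $\int_W\omega^n\ge\ep^{2n}/C$, and
there is $\psi_0\in\E(X,\theta,\phi)$ such that $\mu_{\psi_0}$ is carried by $W$
and $\psi_0\ge\phi-C\log(e/\ep)$. Here $C\ge1$ depends only on $X,\omega,A$.
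\end{lemma}

\subsection{Integration by parts and Aubin's functionals}\label{sub-ibp}

Let $T$ be a non-pluripolar product of $n-1$ closed positive $(1,1)$-currents. By
\cite[Theorem 2.6]{Vu} (see also \cite[Theorem 2.2]{DV}), the bilinear form
$(f,g)\mapsto-\int f\,\ddc g\wedge T$ is symmetric and nonnegative on bounded
differences of quasi-psh functions. We recall the standard consequences.

Fix $z\in\E$ and let $u,v$ have the singularity type of $z$. Put
$$E(v):=\frac1{(n+1)\varrho}\sum_{j=0}^n\int(v-z)\,\theta_v^j\wedge\theta_z^{n-j},
\qquad e_j:=\frac1\varrho\int(v-u)\,\theta_u^j\wedge\theta_v^{n-j}.$$
By symmetry, the derivative of $E$ along $u_t=u+t(v-u)$ is $\int(v-u)\mu_{u_t}$, so
$E(v)-E(u)$ is the mean of $e_0,\dots,e_n$. By nonnegativity, $E$ is concave and
$e_0\le\dots\le e_n$. Thus
\begin{equation}\label{concave}
\int(v-u)\,\mu_v\le E(v)-E(u)\le\int(v-u)\,\mu_u.
\end{equation}
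Aubin's functionals are
$$I(u,v):=\int(v-u)(\mu_u-\mu_v),\qquad J(v,u):=E(v)-E(u)-\int(v-u)\,\mu_v.$$
Since $I(u,v)=e_n-e_0$ and $J(v,u)$ is the mean of the numbers $e_j-e_0$, we have
\begin{equation}\label{IJ}
\frac1{n+1}I(u,v)\le J(v,u)\le\frac n{n+1}I(u,v).
\end{equation}

\subsection{Facts on weights}

For every $\chi\in\Wm\cup\Wp$ one has
\begin{equation}\label{doubling}
h(\lambda t)\le\lambda^Mh(t)\qquad(\lambda\ge1,\ t\ge0).
\end{equation}
It follows that the functions $Q_j$ are continuous on $(0,1]$. They satisfy
$Q_j\le1$ and $Q_j(1)\ge h(1)$. Considering $t\le1$ and $t\ge1$ separately, we get
\begin{equation}\label{Q0}
h(\ep t)\le Q_0(\ep)\big(1+\tilde h(t)\big)\qquad(t\ge0).
\end{equation}

Every weight is a superposition of elementary ones. If $\chi\in\Wm$, then $h$ is
concave, and the positive measure $\sigma$ defined by $\sigma((t,\infty])=h'(t+)$
satisfies
\begin{equation}\label{rep1}
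h(t)=\int_{(0,\infty]}\min\{t,b\}\,d\sigma(b).
\end{equation}
If $\chi\in\Wp$, then $h$ is convex, and $\sigma([0,t]):=h'(t+)$ gives
\begin{equation}\label{rep2}
h(t)=\int_{[0,\infty)}(t-a)_+\,d\sigma(a),\qquad
\int_{[0,t)}a\,d\sigma(a)\le t\,h'(t-)\le Mh(t).
\end{equation}

We also need two standard estimates for sublevel sets.

\begin{lemma}\label{le-level}
Let $u\in\E(X,\theta,\phi)$, $\psi\in\E$ and $t,b\ge0$.

$(i)$ If $\psi\le\phi$, then
$\mu_\psi(u<\phi-2t)\le\mu_\psi(\psi<\phi-t)+\mu_u(u<\phi-t)$. Consequently
\begin{equation}\label{mixed}
\int h(\phi-u)\,\mu_\psi\le2^M\big(E^0_\chi(u)+E^0_\chi(\psi)\big).
\end{equation}

$(ii)$ If $u\le\psi\le\phi+b$, then
$\mu_\psi(\psi<\phi-2t-b)\le2^n\mu_u(u<\phi-t)$.
\end{lemma}

\begin{proof}
For $(i)$, note that $\{u<\phi-2t\}\subset\{\psi<\phi-t\}\cup\{u<\psi-t\}$, and
apply \eqref{comp} to the last set. Integrating in $t$ and using \eqref{doubling}
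gives \eqref{mixed}. For $(ii)$, put $z:=(\psi+\phi-b)/2-t$. Then
$\mu_\psi\le2^n\mu_z$ and
$\{\psi<\phi-2t-b\}\subset\{u<z\}\subset\{u<\phi-t\}$. Apply \eqref{comp} to $u,z$.
\end{proof}

\section{Optimal stability for weighted potentials}\label{sec-stab}

\subsection{Main estimate}

Theorem \ref{th-main} will be deduced from a statement with a single weight, in
which the energies are measured at the scale $\ep$.

\begin{theorem}\label{th-scale}
Let $\chi\in\Wm\cup\Wp$, and let $u_1,u_2,\psi_1,\psi_2\in\E(X,\theta,\phi)$ have
finite energy $E^0_\chi$. Put $\delta:=I^0_\chi(u_1,u_2)$,
$$N(z):=\int h\big((u_2-u_1)_+\big)\,\mu_z,\qquad
S(\ep):=\sum_{z=u_1,\psi_1,\psi_2}\int h\big(\ep(\phi-z)\big)\,\mu_z.$$
There is a constant $C$ depending only on $n,M$ such that, for $0<\ep\le1$,
\begin{align}
N(\psi_1)-N(\psi_2)&\le C\big(\ep^{-n}\delta+S(\ep)\big)
&&\text{if }\chi\in\Wm,\label{sc1}\\
N(\psi_1)-N(\psi_2)&\le C\big(\ep^{-n}\delta+\ep S(1)\big)
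&&\text{if }\chi\in\Wp,\label{sc2}\\
N(\psi_1)-2N(\psi_2)&\le C\big(\ep^{-n}\delta+S(\ep)\big)
&&\text{in both cases.}\label{sc3}
\end{align}
\end{theorem}

All these integrals are finite by \eqref{mixed}, and $N(u_1)-N(u_2)\le\delta$.

\subsection{Proofs of Theorems \ref{th-linear} and \ref{th-scale}}

The following lemma is the heart of the paper.

\begin{lemma}\label{le-key}
Let $u,v\in\E$ be such that $f:=v-u$ is bounded. For $s\ge1$ put $w_s:=P(v-sf)$ and
$r(s):=\int(v-sf-w_s)\,\mu_v\ge0$. Then
\begin{align}
J(v,w_s)+r(s)&\le s^{n+1}J(v,u),\label{key1}\\
\int f\,(\mu_{w_s}-\mu_v)&\le n\,s^nI(u,v).\label{key2}
\end{align}
\end{lemma}

\begin{proof}
We have $w_1=u$ and $|w_s-w_t|\le|s-t|\sup|f|$. So $w_s$ has the singularity type
of $v$, and by \eqref{concave} the function
$$G(s):=E(v)-E(w_s)-s\int f\,\mu_v=J(v,w_s)+r(s)$$
is Lipschitz. By Theorem \ref{th-env}, $w_s=v-sf$ almost everywhere for
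$\mu_{w_s}$. Together with \eqref{IJ}, this gives
\begin{equation}\label{key3}
s\int f\,(\mu_{w_s}-\mu_v)=I(w_s,v)+r(s)\le(n+1)G(s).
\end{equation}
Let $1\le t<s$. Since $w_t\le v-tf$, the same fact and \eqref{concave} give
$$E(w_t)-E(w_s)\le\int(w_t-w_s)\,\mu_{w_s}\le(s-t)\int f\,\mu_{w_s}.$$
Hence
$$G(s)-G(t)\le(s-t)\int f\,(\mu_{w_s}-\mu_v)\le\frac{s-t}s\,(n+1)G(s).$$
Thus $sG'(s)\le(n+1)G(s)$ almost everywhere, and $s^{-n-1}G(s)$ is non-increasing.
As $G(1)=J(v,u)$, we obtain \eqref{key1}. Inequality \eqref{key2} follows from
\eqref{key3}, \eqref{key1} and \eqref{IJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-linear}]
Keep the above notation, with $s=1/\ep$. By \eqref{concave},
$$E(w_s)-E(\psi)\le\int(w_s-\psi)\,\mu_\psi\le\int(v-\psi)\,\mu_\psi-s\int f\,\mu_\psi.$$
This can be rewritten as $s\int f\,(\mu_\psi-\mu_v)\le G(s)+J(\psi,v)$, and we
conclude by \eqref{key1}. The equality case is in Subsection \ref{sub-ex}.
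\end{proof}

The error term $J(\psi,v)$ may be infinite for potentials of low energy, and it
does not see where $f$ vanishes. Proposition \ref{pro-local} below repairs both
defects. It needs one more lemma.

\begin{lemma}\label{le-tail}
Let $v,v',w\in\E$ have the same singularity type, with $v'\ge v$. Then
$$\int(v'-v)\,\mu_w\le2^n\Big(\int(v'-v)\,\mu_v+J(v,w)\Big).$$
\end{lemma}

\begin{proof}
Put $z:=(w+v)/2$ and $z':=(w+v')/2$. By \eqref{concave} and the definition of $J$,
$$\frac12\int(v'-v)\,\mu_{z'}\le E(z')-E(z)=\frac12\int(v'-v)\,\mu_v+J(v,z)-J(v,z').$$
Now $J(v,z')\ge0$, and $J(v,z)\le J(v,w)/2$ because $E$ is concave. It remains to
use $\mu_w\le2^n\mu_{z'}$.
\end{proof}

\begin{proposition}\label{pro-local}
Let $u,v,\psi\in\E$, and assume that $f:=v-u$ takes its values in an interval of
finite length $b>0$. Let $0<\ep\le1$, $k\ge0$ and
$\Lambda(x):=\min\{\ep(x-k)_+,b\}$. Then
\begin{multline*}
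\int f\,(\mu_\psi-\mu_v)\le2\ep k\big(\mu_\psi(f>0)+\mu_v(f<0)\big)\\
+C_n\Big(\ep^{-n}I(u,v)+\int\Lambda(v-\psi)\,\mu_\psi+\int\Lambda(\psi-v)\,\mu_v\Big),
\end{multline*}
where $C_n$ depends only on $n$.
\end{proposition}

\begin{proof}
Put $g:=\psi-v$ and $\hat f:=f-\min\{f_+,2\ep k\}$.

\medskip\noindent\textbf{Step 1.} Assume that $g$ is bounded. We claim that
\begin{multline}\label{step1}
\int\hat f\,\mu_\psi\le\int f\,\mu_v+(n+2^n)\ep^{-n}I(u,v)+2\ep k\,\mu_v(f<0)\\
+\ep\int(-g-k)_+\,\mu_\psi+2^n\ep\int(g-k)_+\,\mu_v.
\end{multline}
Let $w:=P(v-f/\ep)$. Then $\ep(\psi-w)\ge f+\ep g$, with equality almost everywhere
for $\mu_w$. The function $H(x):=(x-\ep k)_+-(-x-\ep k)_+$ is non-decreasing. By
\eqref{comp} we have $\mu_\psi(\psi-w>t)\le\mu_w(\psi-w>t)$ for all $t\in\R$.
Therefore
$$\int H(f+\ep g)\,\mu_\psi\le\int H\big(\ep(\psi-w)\big)\,\mu_\psi
\le\int H\big(\ep(\psi-w)\big)\,\mu_w=\int H(f+\ep g)\,\mu_w.$$
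Since $H$ is also $1$-Lipschitz,
\begin{align*}
H(f+\ep g)&\ge H(f-\ep k)-\ep(-g-k)_+=\hat f-\ep(-g-k)_+,\\
H(f+\ep g)&\le H(f+\ep k)+\ep(g-k)_+\le f+2\ep k\,\mathbf 1_{\{f<0\}}+\ep(g-k)_+.
\end{align*}
We integrate the three terms of the last expression against $\mu_w$. The first is
controlled by \eqref{key2}. For the second, Theorem \ref{th-env} and \eqref{comp}
give
$$\mu_w(f<0)=\mu_w(v<w)\le\mu_v(v<w)\le\mu_v(f<0).$$
For the third, Lemma \ref{le-tail} with $v':=\max\{v,\psi-k\}$ and \eqref{key1} give
$$\int(g-k)_+\,\mu_w\le2^n\int(g-k)_+\,\mu_v+2^n\ep^{-n-1}I(u,v).$$
This proves \eqref{step1}.

\medskip\noindent\textbf{Step 2.} In general, put $l:=k+b/\ep$ and
$$\psi'':=\max\{\psi,v-l\},\quad\psi':=P(\min\{\psi'',v+l\}),\quad
\tau:=\mu_\psi(g\le-l)+\mu_v(g\ge l).$$
Then $|\psi'-v|\le l$. The probability measures $\mu_{\psi''}$ and $\mu_\psi$ agree
on $\{g>-l\}$. By Theorem \ref{th-env} we have
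$\mu_{\psi'}\le\mu_{\psi''}+\mathbf 1_{\{g\ge l\}}\mu_v$. Hence
$\mu_{\psi'}(Y)\le\mu_\psi(Y)+\tau$ for every Borel set $Y$. It follows that
$|\int\xi\,(\mu_{\psi'}-\mu_\psi)|\le b\tau$ whenever $\xi$ has oscillation at most
$b$. This applies to $\xi=\hat f$ and to $\xi=\Lambda(-g)$.

We have $\psi'-v\le\max\{-l,\min\{g,l\}\}$, with equality almost everywhere for
$\mu_{\psi'}$. Thus $\ep(\psi'-v-k)_+\le\Lambda(g)$, and
$\ep(v-\psi'-k)_+=\Lambda(-g)$ almost everywhere for $\mu_{\psi'}$. Applying
\eqref{step1} to $\psi'$, we get
\begin{multline*}
\int\hat f\,\mu_\psi\le\int f\,\mu_v+(n+2^n)\ep^{-n}I(u,v)+2\ep k\,\mu_v(f<0)\\
+\int\Lambda(-g)\,\mu_\psi+2^n\int\Lambda(g)\,\mu_v+2b\tau.
\end{multline*}
Finally $f\le\hat f+2\ep k\mathbf 1_{\{f>0\}}$, and
$b\tau\le\int\Lambda(-g)\mu_\psi+\int\Lambda(g)\mu_v$ because $\Lambda(l)=b$.
\end{proof}

We now cut an unbounded difference into bounded pieces. For $u_1,u_2\in\E$ and real
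numbers $a<b$, put $f:=u_2-u_1$ and
$$U_a:=\max\{u_1,u_2-a\},\qquad f_{a,b}:=U_a-U_b=\min\{(f-a)_+,\,b-a\}.$$

\begin{lemma}\label{le-cut}
We have $\mu_{U_b}(f>a)=\mu_{u_1}(f>a)$ and
$$I(U_a,U_b)=D_{a,b}:=\int f_{a,b}\,(\mu_{u_1}-\mu_{u_2}).$$
\end{lemma}

\begin{proof}
Let $a\le t<b$. By plurifine locality, $\mu_{U_a}(f>t)=\mu_{u_2}(f>t)$ and
$\mu_{U_b}(f\le t)=\mu_{u_1}(f\le t)$. Passing to complements gives
$\mu_{U_b}(f>t)=\mu_{u_1}(f>t)$. Now use
$f_{a,b}=\int_a^b\mathbf 1_{\{f>t\}}\,dt$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-scale}]
Let $0\le a<b<\infty$, $k\ge0$ and $\Lambda(x):=\min\{\ep(x-k)_+,b-a\}$. For
$U\in\{U_a,U_b\}$ we have $u_1\le U\le\phi$. Hence
$\Lambda(U-\psi_j)\le\Lambda(\phi-\psi_j)$, and Lemma \ref{le-level}$(ii)$ gives
$$\int\Lambda(\psi_j-U)\,\mu_U\le\int\Lambda(\phi-U)\,\mu_U
\le2^n\int\Lambda\big(2(\phi-u_1)\big)\,\mu_{u_1}.$$
Apply Proposition \ref{pro-local} to $(u,v,\psi)=(U_b,U_a,\psi_1)$ and to
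$(U_a,U_b,\psi_2)$, and add. The left-hand sides sum to
$\int f_{a,b}(\mu_{\psi_1}-\mu_{\psi_2})+I(U_a,U_b)$. Using Lemma \ref{le-cut} and
$I\ge0$, we obtain
\begin{multline}\label{master}
\int f_{a,b}\,(\mu_{\psi_1}-\mu_{\psi_2})\le C\ep^{-n}D_{a,b}
+2\ep k\,(\mu_{\psi_1}+\mu_{u_1})(f>a)\\
+C\sum_{z=u_1,\psi_1,\psi_2}\int\Lambda\big(2(\phi-z)\big)\,\mu_z,
\end{multline}
with $C$ depending only on $n$. If $\lim_{t\to\infty}h(t)/t>0$, then $f_+$ is
integrable for all the measures involved, and \eqref{master} extends to $b=\infty$
by monotone convergence. We only use $b=\infty$ in this situation.

\medskip\noindent\textbf{Case 1:} $\chi\in\Wm$. Take $a=k=0$ and integrate
\eqref{master} against the measure $d\sigma(b)$ of \eqref{rep1}. This gives
$$N(\psi_1)-N(\psi_2)\le C\ep^{-n}\big(N(u_1)-N(u_2)\big)+CS(2\ep).$$
Since $S(2\ep)\le2S(\ep)$, we get \eqref{sc1}, and hence \eqref{sc3}.

\medskip\noindent\textbf{Case 2:} $\chi\in\Wp$. Let $\eta>0$. Take $b=\infty$ and
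$k=\eta a/\ep$, so that $\Lambda(2x)=\eta(2\ep x/\eta-a)_+$. Integrating
\eqref{master} against the measure $d\sigma(a)$ of \eqref{rep2} gives
\begin{equation}\label{eta}
N(\psi_1)-N(\psi_2)\le C\ep^{-n}\delta+2M\eta\big(N(\psi_1)+N(u_1)\big)
+C\eta\,S(2\ep/\eta).
\end{equation}
As $f_+\le\phi-u_1$, \eqref{mixed} shows that $N(\psi_1)+N(u_1)\le(2^M+1)S(1)$. So
$\eta=2\ep$ yields \eqref{sc2}.

Next take $\eta=1/(8M)$. We use \eqref{eta} as it stands, and also with $\psi_1$
replaced by $u_1$. By \eqref{doubling} there is $C'=C'(n,M)$ such that
$R:=C'(\ep^{-n}\delta+S(\ep))$ satisfies
$$\tfrac34N(\psi_1)\le N(\psi_2)+\tfrac14N(u_1)+R,\qquad
\tfrac12N(u_1)\le N(\psi_2)+R.$$
Thus $N(\psi_1)\le2N(\psi_2)+2R$, which is \eqref{sc3}.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}$(i)$ and $(ii)$}

We have $S(1)\le3B$, and $S(\ep)\le6BQ_0(\ep)$ by \eqref{Q0}. Taking the infimum
over $\ep$ in \eqref{sc1} or \eqref{sc2} gives
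$N(\psi_1)-N(\psi_2)\le CBF_1(\delta)$. The hypotheses are symmetric in
$\psi_1,\psi_2$ and in $u_1,u_2$. Since
$$h(|u_1-u_2|)=h\big((u_2-u_1)_+\big)+h\big((u_1-u_2)_+\big),$$
assertion $(i)$ follows.

For $(ii)$, let $W$ and $\psi_0$ be given by Lemma \ref{le-test} for $u=u_1$. On $W$
we have $u_2-u_1\le\ep$, so $N(\psi_0)\le h(\ep)\le Q_2(\ep)$. By \eqref{doubling},
$$\int h\big(\ep(\phi-\psi_0)\big)\,\mu_{\psi_0}
\le C^Mh\big(\ep\log(e/\ep)\big)\le C^MQ_2(\ep).$$
Now \eqref{sc3} for the pair $(\psi_j,\psi_0)$, together with \eqref{Q0}, gives
$N(\psi_j)\le C'B(\ep^{-n}\delta+Q_2(\ep))$ for $j=1,2$. We take the infimum over
$\ep$ and exchange $u_1,u_2$ as before. \qed

\subsection{Examples showing optimality}\label{sub-ex}

We prove Theorem \ref{th-main}$(iii)$. On $\C^n\subset\PP^n$ put $x:=\log|z|$ and
$\kappa(x):=\frac12\log(1+e^{2x})$, so that $\omega_{FS}=\ddc\kappa$. Let $\gamma$
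be a convex piecewise affine function with slope $0$ near $-\infty$ and slope $1$
near $+\infty$. Then $[\gamma]:=\gamma(x)-\kappa(x)$ extends to a continuous
$\omega_{FS}$-psh function. Its Monge-Amp\`ere measure is carried by the spheres
$\{x=c\}$ at the corners of $\gamma$, with masses $\gamma'(c+)^n-\gamma'(c-)^n$.

Fix $j\in\{1,2\}$ and $0<\delta\le h(1)$. By continuity there is $\ep\in(0,1]$ with
$\ep^nQ_j(\ep)=\delta$, and then $F_j(\delta)\le2Q_j(\ep)$. So it suffices to find
admissible potentials and a number $\ell$ such that the left-hand side in question
is at least $\ell$, and
\begin{equation}\label{goal}
I^0_\chi(u_1,u_2)=\ep^n\ell,\qquad 2^{-M}h(1)Q_j(\ep)\le\ell\le Q_j(\ep).
\end{equation}
Recall that $h(1)\le1$.

\medskip\noindent\textbf{Case 1:} $Q_j(\ep)=Q_0(\ep)$. Choose $R\ge1$ with
$\ell:=h(\ep R)/\tilde h(R)\ge Q_0(\ep)/2$, and let $\eta:=\tilde h(R)^{-1/n}\le1$.
Put
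$$u_2=\psi_2:=[x_+],\qquad\psi_1:=[\max\{x,\eta x,-R\}],\qquad
u_1:=(1-\ep)u_2+\ep\psi_1.$$
Then $u_1\le u_2\le0$, and both vanish on the hyperplane at infinity. The measures
$\mu_{u_2},\mu_{\psi_1},\mu_{u_1}$ give the masses $0,\eta^n,\ep^n\eta^n$ to the
sphere $\{x=-R/\eta\}$, on which $u_2-u_1=\ep R$. The rest of their mass lies on
$\{x=0\}$, where $u_1=u_2$. Hence \eqref{goal} holds, and the left-hand sides of
\eqref{main1} and \eqref{main2} both equal $\ell$. The $\tilde\chi$-energies are at
most $\tilde h(1)+\eta^n\tilde h(R+1)\le1+2^M\le3^M$.

This example also gives equality in Theorem \ref{th-linear}, for
$(u,v,\psi)=(u_1,u_2,\psi_1)$. Indeed $\theta_v=0$ on $\{x<0\}$ and $u=v=\psi$
elsewhere. Therefore $J(v,u)=\frac1{n+1}\ep^{n+1}\eta^nR$ and
$J(\psi,v)=\frac n{n+1}\eta^nR$, while the left-hand side is $\ep\eta^nR$.

\medskip\noindent\textbf{Case 2:} $j=1$ and $\chi\notin\Wm$, so that $Q_1(\ep)=\ep$.
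Take the same functions with $R=1$ and $\eta^n=2^{-M}$, and replace $u_1$ by
$u_1-1$. The left-hand side of \eqref{main1} is
$\ell:=2^{-M}\big(h(1+\ep)-h(1)\big)$, and $I^0_\chi(u_1,u_2)=\ep^n\ell$. By
convexity,
$$\ep h(1)\le h(1+\ep)-h(1)\le\ep h(2)\le2^M\ep,$$
which gives \eqref{goal}. The energies are at most $\tilde h(3)\le3^M$.

\medskip\noindent\textbf{Case 3:} $j=2$ and $Q_2(\ep)=h(\ep\log(e/\ep))$. Let
$L:=\frac12\log(1/\ep)$ and
$$u_1=\psi_1=\psi_2:=[(x-1)_+],\qquad
u_2:=\big[\max\{0,\ \ep(x+L),\ x-1+\ep(L+1)\}\big].$$
We have $\ep(L+1)\le1$. The arithmetic-geometric mean inequality gives
$1+e^{2x}\ge(1-\ep)+\ep(e^{2x}/\ep)\ge(e^{2x}/\ep)^\ep$, that is,
$\kappa(x)\ge\ep(x+L)$. Hence $-2\le u_1\le u_2\le0$, and both functions vanish at
the origin. The measure $\mu_{u_1}$ is carried by $\{x=1\}$, where
$u_2-u_1=\ep(L+1)$. The measure $\mu_{u_2}$ has mass $1-\ep^n$ there, and mass
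$\ep^n$ on $\{x=-L\}$, where $u_1=u_2$. So the left-hand side of \eqref{main2} is
$2\ell$ with $\ell:=h(\ep(L+1))$, and \eqref{goal} follows from \eqref{doubling}.
This completes the proof of Theorem \ref{th-main}. \qed

\section{Applications}\label{sec-app}

\subsection{H\"older stability for arbitrary non-pluripolar measures}

Following \cite{DV}, we measure convergence in capacity by
$$d_{\rm cap}(u,v):=\sup\Big\{\int|u-v|^{1/2}\,\omega_w^n:\
w\text{ is $\omega$-psh},\ 0\le w\le1\Big\}.$$
In \cite[Theorem 4.2]{DV} and \cite[Theorem 1.2]{DV2}, this distance is bounded by a
modulus built from $\tilde\chi$. For a logarithmic weight, that modulus involves an
$n$ times iterated logarithm. The second reference also lets the class and the
singularity type vary, which we do not. When they are fixed, the modulus is in fact
H\"older, however low the energy is.

\begin{theorem}\label{th-holder}
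Let $\phi$ be a model and $\theta\le A\omega$. Let $u_1,u_2\in\E(X,\theta,\phi)$
with $\sup_Xu_1=\sup_Xu_2=0$, and let $K\ge1$ satisfy
$\mu_{u_1}(u_1<\phi-K)\le2^{-n-1}$. Put $\delta:=I^0_\chi(u_1,u_2)$ for
$\chi(t)=\max\{t,-1\}$, and let $\Delta$ be the mass of $|\mu_{u_1}-\mu_{u_2}|$.
Then
\begin{align}
d_{\rm cap}(u_1,u_2)^2&\le C\,\delta^{\frac1{n+1}}\big(K+|\log\delta|\big)^{\frac n{n+1}},
\label{ho1}\\
d_{\rm cap}(u_1,u_2)^2+\|u_1-u_2\|_{L^1(\omega^n)}
&\le C\,\Delta^{\frac1n}\big(K+|\log\Delta|\big),\label{ho2}
\end{align}
where $C$ depends only on $X,\omega,A$. Both rates are optimal.
\end{theorem}

Such a $K$ always exists and does not depend on $u_2$. The right-hand sides are
read as $0$ when $\delta=0$ or $\Delta=0$. For measures with densities in $L^p$ or
in suitable Orlicz spaces, uniform estimates with exponent $1/n$, or arbitrarily
close to it, are known \cite{DZ,GLZ,DZZ}. Here the measures may be singular.

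\begin{proof}
Let $f:=u_2-u_1$, $b>0$, $0<\ep\le1$ and $f_b:=\max\{-b,\min\{f,b\}\}$. Put
$$v_+:=\max\{u_1-b,u_2\},\qquad v_-:=\max\{u_1,u_2-b\},\qquad v:=(v_++v_-)/2.$$
Then $v_\pm=v\pm f_b/2$ and $u_1-b/2\le v\le\phi$. By \eqref{concave} and Lemma
\ref{le-cut},
$$J(v,v_+)+J(v,v_-)=2E(v)-E(v_+)-E(v_-)\le\tfrac12I(v_+,v_-)=\tfrac12D,$$
where $D:=\int f_b\,(\mu_{u_1}-\mu_{u_2})$. Let $w_\pm:=P(v\pm f_b/(2\ep))$. Adding
\eqref{key1} for $u=v_+$ and for $u=v_-$, we get
$$\int(2v-w_+-w_-)\,\mu_v\le\tfrac12\ep^{-n-1}D,$$
and the integrand is nonnegative. Put $c_\pm:=\sup_Xw_\pm$. Since $\phi$ is a model,
$w_\pm\le\phi+c_\pm$. Lemma \ref{le-level}$(ii)$, applied to $v+b/2$, gives
$\mu_v(v\ge\phi-2K-b)\ge1/2$. Restricting the integral to this set, we obtain
$$-c_+-c_-\le4K+2b+\ep^{-n-1}D.$$
Let $\xi:=(c_+-w_+)+(c_--w_-)$. As $v\le0$, we have $\pm f_b\ge2\ep w_\pm$. Hence, for
$x,y$ outside a pluripolar set,
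\begin{equation}\label{twopoint}
f_b(x)-f_b(y)\le2\ep\big(\xi(x)+\xi(y)\big)+8\ep K+4\ep b+2\ep^{-n}D.
\end{equation}
The uniform Skoda estimate and the Chern-Levine-Nirenberg inequality (see
\cite{GZbook}) give
\begin{equation}\label{skoda}
\int e^{\xi/C}\omega^n\le C,\qquad\int(\xi+|f|)\,\omega_w^n\le C
\end{equation}
for every $\omega$-psh $w$ with $0\le w\le1$, uniformly in $b$ and $\ep$. By Jensen's
inequality and Lemma \ref{le-test}, the mean of $\xi$ over $W_j:=\{u_j>-\ep\}$ with
respect to $\omega^n$ is at most $C\log(e/\ep)$. Moreover $f_b\le\ep$ on $W_1$ and
$f_b\ge-\ep$ on $W_2$. Averaging \eqref{twopoint} once over $y\in W_1$ and once over
$x\in W_2$, we get
\begin{equation}\label{pointwise}
\min\{|f|,b\}\le2\ep\xi+\lambda+4\ep b+2\ep^{-n}D,\qquad
\lambda:=C\ep\big(K+|\log\ep|\big).
\end{equation}

For $b=1$ we have $D=\delta$. Write $|f|=\min\{|f|,1\}\max\{|f|,1\}$. The
Cauchy-Schwarz inequality, \eqref{skoda} and \eqref{pointwise} give
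$d_{\rm cap}(u_1,u_2)^2\le C(\lambda+\ep^{-n}\delta)$. If $0<\delta\le1$, the choice
$\ep^{n+1}=\delta/(K+|\log\delta|)$ gives \eqref{ho1}. If $\delta=0$, we let
$\ep\to0$ and find $u_1=u_2$. If $\delta>1$, then \eqref{skoda} suffices.

For \eqref{ho2} we may now assume $\Delta>0$. Take $\ep:=(8\Delta)^{1/n}$. We may also
assume $\ep\le1/16$, since otherwise \eqref{skoda} suffices. As $D\le b\Delta$, the
last two terms in \eqref{pointwise} sum to at most $b/2$. So for every
$b\ge4\lambda$ we have $\xi\ge b/(8\ep)$ on $\{|f|\ge b\}$, and by \eqref{skoda}
$$\int_{\{|f|\ge b\}}\omega^n\le Ce^{-b/(8C\ep)},\qquad
\int_{\{|f|\ge b\}}\omega_w^n\le\frac{8C\ep}b.$$
Integrating in $b$ gives $\int|f|\,\omega^n\le C'\lambda$ and
$\int|f|^{1/2}\omega_w^n\le C'\lambda^{1/2}$. This is \eqref{ho2}.

In Case 3 of Subsection \ref{sub-ex} we can take $K=2$, and we have
$\delta=\ep^{n+1}(L+1)$, $\Delta=2\ep^n$ and $f\ge\ep L$ on $\{|z|\ge1\}$. Letting
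$\ep\to0$ shows that both rates are attained.
\end{proof}

\subsection{The best exponent in B{\l}ocki's inequality}

In this subsection $\theta=\omega$, $\phi=0$ and $n\ge2$. B{\l}ocki \cite{Bl} proved
the inequality below with the exponent $2^{1-n}$; see also \cite{BBEGZ,GZ} and
\cite[Theorem 1.3]{DV}. We treat only the linear weight in a K\"ahler class.

\begin{theorem}\label{th-blocki}
Let $u,v,\psi\le0$ be bounded $\omega$-psh functions with $\int|z|\,\mu_z\le B$ for
$z=u,v,\psi$. Then
$$\varrho^{-1}\int d(u-v)\wedge d^c(u-v)\wedge\omega_\psi^{n-1}
\le C_n\,B^{1-\frac1n}\,I(u,v)^{\frac1n}.$$
The exponent $1/n$ cannot be increased, even for $\psi=0$ and uniformly bounded
$u,v$.
\end{theorem}

\begin{proof}
By decreasing approximation \cite{BK} and the Bedford-Taylor convergence theorem, we
may assume that $\omega_u,\omega_v,\omega_\psi$ are K\"ahler forms. By
\cite[Lemma 2.7]{DV}, the integral of $|u|$, $|v|$ or $|\psi|$ against any product of
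$n$ of these forms is at most $C_n\varrho B$.

We prove an analogue of Theorem \ref{th-linear} for an operator of degree $n-1$, by
a dual argument. Let $\mathcal H$ be the set of smooth functions $z$ with
$\omega_z^j\wedge\omega_u^{n-j}>0$ for $1\le j\le n-1$, and put
$\nu_z:=\varrho^{-1}\omega_z^{n-1}\wedge\omega_u$. By G{\aa}rding's inequality
\cite{Ga}, $\mathcal H$ is convex and the forms
$\omega_z^j\wedge\omega_{z'}^{n-2-j}\wedge\omega_u$ are positive for
$z,z'\in\mathcal H$. So the construction of Subsection \ref{sub-ibp} applies to
$z\mapsto\nu_z$. It gives functionals $E',I',J'$ on $\mathcal H$ which satisfy
\eqref{concave}, and \eqref{IJ} with $n-1$ in place of $n$.

By the theorem of Dinew and Ko{\l}odziej \cite{DK}, every smooth positive volume
form of mass $1$ equals $\nu_z$ for some $z\in\mathcal H$. For $0\le t\le1$, choose
$v_t\in\mathcal H$ with $\nu_{v_t}=(1-t)\nu_v+t\nu_\psi$, taking $v_1=\psi$. Put
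$$\Gamma(t):=\sup_{z\in\mathcal H}\Big(t\int(v-z)(\nu_\psi-\nu_v)-J'(v,z)\Big).$$
The expression in brackets equals $J'(v_t,v)-J'(v_t,z)$. So the supremum is attained
at $v_t$, and $\Gamma(t)=J'(v_t,v)$. The function $\Gamma$ is convex, and wherever
it is differentiable
$$t\,\frac{d\Gamma}{dt}=t\int(v-v_t)(\nu_\psi-\nu_v)=I'(v_t,v)\ge\frac n{n-1}\Gamma(t).$$
Hence $\Gamma(t)\le t^{n/(n-1)}J'(\psi,v)$. Testing with $z=u$ and writing $f:=v-u$,
we get
$$\int f\,(\nu_\psi-\nu_v)\le t^{-1}J'(v,u)+t^{\frac1{n-1}}J'(\psi,v)\qquad(0<t\le1).$$
With $e_j$ as in Subsection \ref{sub-ibp}, we have $\int f\,\nu_v=e_1$ and
$J'(v,u)\le I'(u,v)=e_n-e_1\le I(u,v)$. Also $J'(\psi,v)\le I'(\psi,v)\le C_nB$. Thus
$$\varrho^{-1}\int f\,\omega_u\wedge\omega_\psi^{n-1}\le e_1+R,\qquad
R:=t^{-1}I(u,v)+C_nt^{\frac1{n-1}}B.$$
Exchanging $u$ and $v$ gives
$-\varrho^{-1}\int f\,\omega_v\wedge\omega_\psi^{n-1}\le-e_{n-1}+R$. Since
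$e_1\le e_{n-1}$, the sum of these two inequalities gives
$\varrho^{-1}\int df\wedge d^cf\wedge\omega_\psi^{n-1}\le2R$. As $I(u,v)\le C_nB$, we
may take $t=\big(I(u,v)/(C_nB)\big)^{(n-1)/n}$, or let $t\to0$ if $I(u,v)=0$. The
inequality follows.

For optimality, let $X:=(\C/2\pi\mathbb Z[i])\times\PP^{n-1}$. Let $y$ be the real
part of the coordinate on the first factor, let $x,\kappa$ be as in Subsection
\ref{sub-ex} on the second, and let $\omega:=\ddc y^2+\omega_{FS}$. For an integer
$m\ge1$ put $\eta:=m^{-2}$ and
$$u:=\max\{x,\eta x,-4\eta\}-\kappa(x),\qquad
v:=\max\{x,\eta x,\eta(\cos my-2)\}-\kappa(x).$$
These functions are nonpositive and uniformly bounded. They are $\omega$-psh because
$y^2+\eta\cos my$ is convex. We have $0\le v-u\le3\eta$, and $u=v$ on $\{x\ge-1\}$. So
$I(u,v)\le3\eta\,\mu_u(x<-1)=3\eta^n$. On $\{x<-4\}$ we have $v-u=\eta(2+\cos my)$.
Hence $\int d(u-v)\wedge d^c(u-v)\wedge\omega^{n-1}\ge c\,\eta^2m^2=c\,\eta$, with
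$c>0$ independent of $m$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BB} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections
and energy at equilibrium}, Invent. Math. 181 (2010).

\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi,
\emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties},
J. Reine Angew. Math. 751 (2019).

\bibitem{Bl} Z. B{\l}ocki, \emph{Uniqueness and stability for the complex
Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem{BK} Z. B{\l}ocki and S. Ko{\l}odziej, \emph{On regularization of
plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi,
\emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes
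of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{Measures of finite energy in
pluripotential theory: a synthetic approach}, arXiv:2307.01697.

\bibitem{DZZ} Q.-T. Dang, L. Zhang and B. Zhou, \emph{Uniqueness and stability of
Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2609.00810.

\bibitem{DDL1} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Monotonicity of nonpluripolar
products and complex Monge-Amp\`ere equations with prescribed singularity},
Anal. PDE 11 (2018).

\bibitem{DDL2} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Log-concavity of volume and
complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021).

\bibitem{DDL3} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Relative pluripotential theory
on compact K\"ahler manifolds}, Pure Appl. Math. Q. (2025). Theorem 2.2 there is
Theorem 2.7 of arXiv:2303.11584.

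\bibitem{DK} S. Dinew and S. Ko{\l}odziej, \emph{Liouville and Calabi-Yau type theorems
for complex Hessian equations}, Amer. J. Math. 139 (2017).

\bibitem{DZ} S. Dinew and Z. Zhang, \emph{Stability of bounded solutions for degenerate
complex Monge-Amp\`ere equations}, arXiv:0711.3643.

\bibitem{Ding} W.-Y. Ding, \emph{Remarks on the existence problem of positive
K\"ahler-Einstein metrics}, Math. Ann. 282 (1988).

\bibitem{DV} H.-S. Do and D.-V. Vu, \emph{Quantitative stability for complex
Monge-Amp\`ere equations, I}, Anal. PDE 18 (2025), 1271--1308. Statements are numbered
as in arXiv:2405.17491.

\bibitem{DV2} H.-S. Do and D.-V. Vu, \emph{Quantitative stability for the complex
Monge-Amp\`ere equations}, arXiv:2209.00248.

\bibitem{Ga} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials},
J. Math. Mech. 8 (1959).

\bibitem{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Stability of solutions to complex
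Monge-Amp\`ere flows}, Ann. Inst. Fourier 68 (2018).

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Stability of solutions to complex
Monge-Amp\`ere equations in big cohomology classes}, Math. Res. Lett. 19 (2012).

\bibitem{GZbook} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere
equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{Pe} L. Persson, \emph{A Dirichlet principle for the complex Monge-Amp\`ere
operator}, Ark. Mat. 37 (1999).

\bibitem{Vu} D.-V. Vu, \emph{Convexity of the class of currents with finite relative
energy}, Ann. Polon. Math. 128 (2022).

\bibitem{WN} D. Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge-Amp\`ere
masses}, Indiana Univ. Math. J. 68 (2019).

\end{thebibliography}
\end{document}
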